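\documentclass[11pt,a4paper,leqno]{article}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\contr}{contr}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
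\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Removable zeros of vector fields and hyperbolic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimensions in which every isolated zero of index $0$ of a smooth vector field can be removed by a $C^\infty$-small perturbation. This is possible on $\RR^n$ if and only if $n\le2$, and the same holds for analytic deformations of analytic fields. Our tools are lower order deformations of a graded complete intersection, studied through commuting matrices, and symmetric determinantal representations. As a consequence, an isolated fixed point of index $0$ of a diffeomorphism of a $3$-manifold can survive all $C^5$-small perturbations.
\end{abstract}

\tableofcontents

\section*{Introduction}
The index is the basic invariant of an isolated zero of a vector field. A zero of nonzero index survives every small perturbation. Conversely, by a classical theorem of Hopf \cite{Hopf}, a zero of index $0$ disappears after a suitable $C^0$-small perturbation.

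In dynamics and in singularity theory, perturbations have to be small together with their derivatives, and it is natural to ask whether the index is still the only obstruction. Simon and Titus \cite{ST} obtained $C^1$-small perturbations in the plane, see also \cite{Anker}. The analogous question for gradients is known as Teissier's problem, and Gusein-Zade \cite{GZ} solved it for functions of two variables. Coffman and Lebl \cite{CL} removed topologically inessential zeros by continuous homotopies, and by semialgebraic ones when the map is semialgebraic. For analytic maps to $\RR^2$ they found a H\"older homotopy which is analytic away from the original zero. They asked whether a smooth map always admits a smooth homotopy.

Our main result is the following.

\begin{theorem}\label{intro}
\begin{enumerate}[label=(\roman*)]
\item Let $n\le2$. Every isolated zero of index $0$ of a smooth vector field $V$ on $\RR^n$ can be removed by an arbitrarily $C^\infty$-small perturbation. If $V$ is analytic, then near the zero there is an analytic family $V_t$ with $V_0=V$ and without zeros for $t\ne0$.
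\item Let $n\ge3$. There is a polynomial vector field on $\RR^n$ whose only complex zero is the origin, whose index there is $0$, and such that every sufficiently $C^5$-close vector field has a real zero near the origin.
\end{enumerate}
\end{theorem}

In particular, the question of Coffman and Lebl has a negative answer. The proof is completed in Subsection~\ref{sub:main}. Table~1 summarizes the situation. We do not determine the least number of derivatives for which (ii) holds.

\begin{center}\small
\begin{tabular}{c c c c}
 & $C^0$-small & $C^r$-small, $5\le r\le\infty$ & analytic family\\
\toprule
$n\le2$ & yes (Hopf) & yes & yes\\
$n\ge3$ & yes (Hopf) & no & no
\end{tabular}\\[2mm]
Table~1. Can every isolated zero of index $0$ be removed?
\end{center}

For $n=3$ the field is $(\varphi,\chi,\varphi_x\chi_y-\varphi_y\chi_x)$, where $\varphi$ is a cubic form and $\chi$ is a quintic form defining $15$ real lines through the origin. If its zero could be removed, then a rescaling would give a nontrivial deformation of these lines, by terms of lower order, which meets every real plane $z=\zeta$ only in real points. We choose the lines close to a $5$-torsion point of the cubic. In the limit the deformation produces a rational elliptic surface with a $5$-torsion section and a section of infinite order, and no such surface exists.

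For $n=2$ the vanishing of the index gives an ideal of the local algebra which is its own annihilator. With this ideal we write $V_1+iV_2$ as the determinant of a symmetric matrix with positive semidefinite imaginary part, and we perturb the diagonal of the matrix.

Section~\ref{Pre} recalls the results that we use. Section~\ref{Lifts} describes the deformations of the cubic and the quintic. Section~\ref{Plane} treats the plane and is independent of Section~\ref{Lifts}. In Section~\ref{Space} we construct the zero that cannot be removed. Section~\ref{Applications} contains consequences for fixed points and for finite real algebras.

\subsection*{Notation}
\begin{tabular}{c c}
object & symbol\\
\toprule
The index of $V$ at the origin & $\ind V$\\
Convergent real power series in $y$ & $\RR\{y\}$\\
The cubic curve $\varphi=0$ and its point of order $5$ & $E$, $p$\\
The space of lower order terms & $\cP$\\
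The subspace of normalized lower order terms & $\cP_0$\\
The curve $\varphi+\lambda_1=\chi+\lambda_2=0$ in $\CC^3$ & $C_{\chi,\lambda}$
\end{tabular}

\section{Preliminaries}\label{Pre}
Smooth means $C^\infty$, and analytic means real analytic. Isolated zeros are placed at the origin.

\subsection{Index and removability}
The index $\ind V$ is the degree of $V/|V|$ on a small sphere around the origin.

\begin{definition}
An isolated zero of a smooth vector field $V$ is \emph{$C^r$-removable} if, on some compact neighbourhood of the origin, $V$ is a $C^r$-limit of smooth fields without zeros. If $V$ is analytic, the zero is \emph{analytically removable} if there is a family $V_t(u)$, analytic near $(u,t)=(0,0)$, with $V_0=V$ and $V_t(u)\ne0$ for $t\ne0$.
\end{definition}

\begin{remark}\label{local}
Suppose that $W_j\to V$ in $C^r$ and that $W_j$ has no zeros. Let $\sigma$ be a bump function with small support which equals $1$ near the origin. Then $V+\sigma(W_j-V)$ has no zeros on the support of $\sigma$ for large $j$. Hence the perturbation can be supported in any given neighbourhood. By a diagonal argument, a zero which is $C^r$-removable for all $r$ can be removed by a $C^\infty$-small perturbation. Analytic removability implies $C^r$-removability for all $r$. Both notions, and the vanishing of the index, are preserved by linear changes of coordinates and by multiplication with an invertible smooth, respectively analytic, matrix function.
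\end{remark}

We also need two refinements of the degree. Let $D\subset\RR^2$ be a closed disc. We call a continuous map $U=(U_1,U_2,U_3)\colon D\to\RR^3$ \emph{admissible} if $U\ne0$ on $D$ and $(U_1,U_2)\ne0$ on $\partial D$. For such a map the Brouwer degrees
\[
d_\pm(U)=\deg\bigl((U_1,U_2),\ \{\pm U_3>0\}\setminus\partial D,\ 0\bigr)
\]
are defined. By homotopy invariance of the degree, they are constant in continuous families of admissible maps. If $(U_1,U_2)$ has $\nu$ zeros, all of them nondegenerate, then
\begin{equation}\label{count}
d_+(U)-d_-(U)\le\nu .
\end{equation}

\subsection{The local algebra}
The local algebra of an analytic germ $V$ is $\cA=\RR\{u_1,\dots,u_n\}/(V_1,\dots,V_n)$. If it has finite dimension, then it is Gorenstein, so that $\dim\Ann I=\dim\cA-\dim I$ for every ideal $I$.

\begin{theorem}[Eisenbud--Levine \cite{EL}]\label{EL}
Suppose that $\dim\cA<\infty$, and let $I\subset\cA$ be maximal among the ideals with square zero. Then $|\ind V|=\dim\cA-2\dim I$.
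\end{theorem}

Thus $\ind V=0$ if and only if $\cA$ has an ideal $I$ with $I=\Ann I$.

\subsection{The preparation theorem}
\begin{theorem}[{Weierstrass, Malgrange, see \cite[\S7.5]{Hor}}]\label{prep}
Let $F(x,y)$ be a smooth complex-valued germ on $\RR^2$ such that $F(x,0)$ vanishes to finite order $m$. Then $F$ is the product of a nonvanishing smooth germ and a polynomial
\begin{equation}\label{weier}
x^m+a_1(y)x^{m-1}+\dots+a_m(y),\qquad a_j(0)=0,
\end{equation}
with smooth complex-valued coefficients. If $F$ is analytic, both factors can be taken analytic.
\end{theorem}

\subsection{Rational elliptic surfaces}
Let $\cE$ be an elliptic curve over $\CC(t)$ whose relatively minimal model is a rational surface, and let $m_v$ be the number of components of the fibre over $v$. We use the following formulas from \cite{Shioda}. First,
\[
\rank\cE(\CC(t))=8-\sum_v(m_v-1).
\]
Second, a nonzero torsion section $P$ has height zero, which means that
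\[
\sum_v\contr_v(P)=2+2(P\cdot O)\ge2 .
\]
Here $\contr_v(P)=0$ if $P$ is trivial in the component group of the fibre. This group has order at most $4$ unless the fibre has type $\mathrm I_b$. In that case it is $\mathbb Z/b$, and the class $j\in\{0,\dots,b-1\}$ contributes $j(b-j)/b$. The next lemma is a well-known consequence.

\begin{lemma}\label{five}
If $\cE(\CC(t))$ has a point of order $5$, then it has rank zero.
\end{lemma}
\begin{proof}
Since $m_v\le9$, only fibres of type $\mathrm I_5$ contribute, and each of them contributes at most $6/5$. So there are at least two such fibres, and $\sum_v(m_v-1)\ge8$.
\end{proof}

\section{Description of hyperbolic lifts}\label{Lifts}
We write $u=(x,y,z)$ and fix the smooth cubic $E\subset\PP^2$ defined by
\[
\varphi=y^2z+yz^2+x^2z-x^3 .
\]
The origin of its group law is the flex $O=(0:1:0)$, which is the only point of $E$ on the line $z=0$. In this section we find a quintic that meets $E$ in $15$ real points, such that no nontrivial lower order deformation of the cone over these points has only real horizontal slices.

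\subsection{Lifts and commuting matrices}
Let $\cP$ be the space of pairs $\lambda=(\lambda_1,\lambda_2)$ in $\RR[x,y,z]$ with $\deg\lambda_1\le2$ and $\deg\lambda_2\le4$. Let $\chi$ be a real quintic form which does not vanish at $O$.

\begin{definition}
The curve $C_{\chi,\lambda}=\{\varphi+\lambda_1=\chi+\lambda_2=0\}\subset\CC^3$ is a \emph{lift} of $(\varphi,\chi)$. It is \emph{hyperbolic} if all of its points with $z\in\RR$ are real.
\end{definition}

Lifts are deformations of negative weight in the sense of Pinkham \cite{Pin}. For hyperbolic varieties of higher codimension and their deformations, see \cite{SV,KS}.

The binary forms $\varphi(x,y,0)$ and $\chi(x,y,0)$ are coprime. Therefore the complete intersection $\RR[x,y,z]/(\varphi+\lambda_1,\chi+\lambda_2)$ is finite over $\RR[z]$, and hence free of rank $15$. Multiplication by $x$ and by $y$ gives commuting $15\times15$ matrices $X(z)$ and $Y(z)$ with polynomial entries. The joint eigenvalues of $X(\zeta)$ and $Y(\zeta)$ are the points of the slice $C_{\chi,\lambda}\cap\{z=\zeta\}$, with multiplicities.

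\begin{remark}\label{closed}
An isolated solution of two polynomial equations in $\CC^2$ persists under small changes of the coefficients. So the condition that the slice $z=\zeta$ has only real points is closed in $(\chi,\lambda,\zeta)$.
\end{remark}

Translating the curve, or adding a multiple of the first equation to the second, gives trivial lifts. To exclude these, fix an inner product on the real forms of each degree. Let $\cP_0\subset\cP$ be the subspace defined by the following conditions:
\begin{enumerate}[label=(\alph*)]
\item the quadratic part of $\lambda_1$ is orthogonal to $\varphi_x,\varphi_y,\varphi_z$;
\item the cubic part of $\lambda_2$ is orthogonal to $\varphi$, and its quartic part is orthogonal to $x\varphi,y\varphi,z\varphi$.
\end{enumerate}
A coefficient of degree $k$ has weight $3-k$ in $\lambda_1$ and weight $5-k$ in $\lambda_2$. Let $\|\lambda\|$ be the maximum of $|c|^{1/w}$, where $c$ runs over the coefficients and $w$ is the weight of $c$. For $\rho>0$ put
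\[
\lambda^\rho=\bigl(\rho^{-3}\lambda_1(\rho u),\ \rho^{-5}\lambda_2(\rho u)\bigr).
\]
This scaling preserves $\cP_0$ and hyperbolicity, and $\|\lambda^\rho\|=\|\lambda\|/\rho$.

\subsection{A quintic meeting the cubic in one point}
Let $p=(0:0:1)$ and $c=x^2+xy+yz$. In the chart $z=1$ the curve $E$ is given near $p$ by $y=-x^2+x^3-x^4+2x^5+\cdots$, so $c=x^5+\cdots$ on $E$. Thus $c$ cuts out the divisor $5p+O$, and $p$ has order $5$. The line $z=0$ cuts out $3O$. Hence the quintic form
\[
\psi=\bigl(c^3+(x+y)^3\varphi\bigr)/z
\]
cuts out the divisor $15p$.

\begin{lemma}\label{lines}
Every hyperbolic lift $C_{\psi,\lambda}$ is, as a set, a finite union of lines parallel to the $z$-axis.
\end{lemma}
\begin{proof}
The only common zero of $\varphi$ and $\psi$ in $\PP^2$ is $p$. So the points of the lift satisfy $(x,y)=o(|z|)$ as $|z|\to\infty$, and the polynomial $\tr(X(z)^2+Y(z)^2)$ has degree at most one. By hyperbolicity it is a sum of squares of real numbers for every real $z$, so it is constant. Consequently the eigenvalues of $X(z)$ and $Y(z)$ are bounded for real $z$. The coefficients of their characteristic polynomials are then bounded polynomials in $z$, and hence constant. Thus $x$ and $y$ take finitely many values on the lift, which has pure dimension one.
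\end{proof}

\begin{proposition}\label{rigid}
If $\lambda\in\cP_0$ and $C_{\psi,\lambda}$ is hyperbolic, then $\lambda=0$.
\end{proposition}
\begin{proof}
Let $S,T\subset\PP^3$ be the surfaces defined by the homogenizations of $\varphi+\lambda_1$ and $\psi+\lambda_2$. The plane at infinity cuts $S$ in $E$, so $S$ is irreducible, and it meets $S\cap T$ only at $p$. By Lemma~\ref{lines}, the set $S\cap T$ is a finite union of lines through $p$.

\textbf{Case 1. The surface $S$ is not a cone.} Then $S$ is smooth or has a double point, and in both cases it is rational. Choose $q\in E(\CC)$ of infinite order, and consider the pencil of planes containing $p$ and $q$. One member is the plane at infinity. The generic member therefore cuts $S$ in a smooth cubic $\cE$ over $\CC(t)$, which has the rational points $p,q$ and specializes to $E$. We take $p$ as the origin of $\cE$. The function field of $\cE$ is $\CC(S)$, so its minimal model is rational.

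The generic plane of the pencil meets $S\cap T$ only at $p$. Hence $15p\sim5H$ on $\cE$, where $H$ is the hyperplane class. The class $H-3p$ is therefore killed by $5$. It is nonzero, because it specializes to the nonzero class $3O-3p$ on $E$. On the other hand, the class $q-p$ has infinite order, because its specialization does. This contradicts Lemma~\ref{five}.

\textbf{Case 2. The surface $S$ is a cone.} Since $E$ is smooth, the vertex $a$ is not at infinity and is the only singular point of $S$. So $a\in\RR^3$ and $\varphi+\lambda_1=\varphi(u-a)$. The partial derivatives of $\varphi$ are linearly independent, and condition (a) gives $a=0$. Thus $\lambda_1=0$.

We have $\varphi(x_0,y_0,z)=y_0z^2+(x_0^2+y_0^2)z-x_0^3$, so the $z$-axis is the only vertical line on the cone $\varphi=0$. By Lemma~\ref{lines}, the lift is the $z$-axis. Let $v$ be a point of the cone outside this axis. Then the polynomial $s\mapsto(\psi+\lambda_2)(sv)$ has degree $5$ and has no root other than $s=0$. It follows that all homogeneous parts of $\lambda_2$ vanish on the cone, and so they are divisible by $\varphi$. Condition (b) gives $\lambda_2=0$.
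\end{proof}

\subsection{A quintic meeting the cubic in fifteen real points}
\begin{proposition}\label{quintic}
There is a real quintic form $\chi$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It meets $E$ in $15$ distinct real points $(x_k:y_k:1)$. The $x_k$ are distinct, and $x_k^2+y_k^2<1$.
\item No lift $C_{\chi,\lambda}$ with $\lambda\in\cP_0\setminus\{0\}$ is hyperbolic.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\theta\in E(\RR)\setminus\{O\}$ be close to $O$. The points $p+k\theta$ with $-7\le k\le7$ are distinct, and their sum in the group $E$ is $O$. They form a real divisor in $|5H|$, which is cut out by a real quintic $\chi_\theta$. Choose $\chi_\theta$ in a fixed complement, containing $\psi$, of the space of multiples of $\varphi$. The divisors tend to $15p$ as $\theta\to O$, so after scaling we have $\chi_\theta\to\psi$. Since $x$ is a local parameter at $p$, (i) holds for $\theta$ close to $O$.

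Suppose that (ii) fails for a sequence $\theta_j\to O$. After scaling, the corresponding elements of $\cP_0$ lie in the compact set $\|\lambda\|=1$. Let $\lambda$ be an accumulation point of them. By Remark~\ref{closed}, the lift $C_{\psi,\lambda}$ is hyperbolic. This contradicts Proposition~\ref{rigid}.
\end{proof}

\begin{remark}\label{simple}
For this $\chi$ and any $\lambda\in\cP$, the eigenvalues of $X(z)/z$ tend to the distinct numbers $x_k$ as $z\to\infty$. So the discriminant of the characteristic polynomial of $X(z)$ is a nonzero polynomial in $z$. All but finitely many slices of $C_{\chi,\lambda}$ therefore consist of $15$ simple complex points.
\end{remark}

\section{Determinantal method in the plane}\label{Plane}
In this section we identify a planar vector field $V$ with the function $F=V_1+iV_2$.

\subsection{Analytic fields}
The passage from a self-dual ideal to a symmetric determinantal representation is classical, see \cite{Beau} and, for a version with trace forms, \cite{Han}. We need the following form of it.

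\begin{lemma}\label{det}
Let $f,g\in\RR\{y\}[x]$ be coprime. Suppose that $f+ig$ has the form \eqref{weier} with $m\ge1$ and has index $0$. Then there are a real analytic symmetric $m\times m$ matrix $M(x,y)$, a real analytic vector $w(y)$ and a unit $\gamma\in\RR\{y\}$ such that
\[
\gamma\cdot(f+ig)=\det\bigl(M+iww^T\bigr).
\]
\end{lemma}
\begin{proof}
Let $k$ be the fraction field of $\RR\{y\}$, and put $R=\RR\{y\}[x]/(f)$ and $L=k[x]/(f)$. Then $g$ is a unit of $L$, and $R/gR$ is the local algebra of $(f,g)$. By Theorem~\ref{EL} there is an ideal $J$ with $gR\subset J\subset R$ and
\[
J=\{a\in R: aJ\subset gR\}.
\]
As an $\RR\{y\}$-module, $J$ is free of rank $m$.

Let $\ell\colon L\to k$ be the coefficient of $x^{m-1}$ with respect to the basis $1,x,\dots,x^{m-1}$. The form $\ell(ab)$ is unimodular on $R$. Hence the dual lattice of $J$ for the symmetric form $\beta(a,b)=\ell(ab/g)$ is $\{a\in L:aJ\subset gR\}$. This set is contained in $R$ because $g\in J$, so it equals $J$. Thus the Gram matrix $\Gamma$ of $\beta$ in a basis of $J$ is invertible over $\RR\{y\}$.

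Let $A$ be the matrix of multiplication by $x$ on $J$, and let $v$ be the coordinate vector of $g$. The matrix $\Gamma A$ is symmetric, and $\det(s\mathbf I-A)=f(s,y)$. Since $\deg_xg<m$, we have
\[
v^T\Gamma(s\mathbf I-A)^{-1}v=\ell\Bigl(\frac{g}{s-x}\Bigr)=\frac{g(s,y)}{f(s,y)} .
\]
Put $M=\Gamma(x\mathbf I-A)$ and $w=\Gamma v$. Then
\[
\det(M+iww^T)=\det M\cdot(1+iw^TM^{-1}w)=\det\Gamma\cdot(f+ig).\qedhere
\]
\end{proof}

\begin{proposition}\label{analytic}
An isolated zero of index $0$ of an analytic vector field on $\RR^2$ is analytically removable.
\end{proposition}
\begin{proof}
As the zero is isolated, $F(x,0)$ has finite order, and we may assume that $F$ has the form \eqref{weier}. Write $F=h\cdot(f+ig)$, where $h\in\RR\{y\}[x]$ is the monic greatest common divisor of the real and imaginary parts. Both factors have the form \eqref{weier}. For small $y\ne0$ the polynomial $h$ has no real root. So $h>0$ on a punctured neighbourhood of the origin.

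If $f+ig=1$, we take $F_t=h+t^2$. Otherwise $f+ig$ has index $0$, and with the notation of Lemma~\ref{det} we take
\[
F_t=\gamma^{-1}(h+t^2)\det\bigl(M+i(ww^T+t^2\mathbf I)\bigr).
\]
For $t\ne0$ the matrix $B$ in this formula satisfies $\im(\xi^*B\xi)\ge t^2|\xi|^2$ for all $\xi\in\CC^m$. Hence it is invertible, and $F_t$ has no zeros.
\end{proof}

\subsection{Smooth fields}
The Taylor series of a smooth field can vanish along a curve even though the zero is isolated. We reduce to Proposition~\ref{analytic} by keeping track of the complex roots near such curves.

Let $F$ be a smooth function of the form \eqref{weier} with an isolated zero. For small $y\ne0$ it has no real roots. Let $\hat F\in\CC[[y]][x]$ be its Taylor series, and put $e=m!$. By the Newton--Puiseux theorem, for each sign $s=\pm1$ we have
\[
\hat F(x,st^e)=\prod_a\bigl(x-\hat\xi_a(t)\bigr)^{k_a}
\]
with distinct $\hat\xi_a\in\CC[[t]]$. We call the pairs $(s,\hat\xi_a)$ the \emph{formal roots}, and usually omit $s$. A formal root is \emph{real} if $\hat\xi_a\in\RR[[t]]$. By Borel's theorem we choose smooth functions $\xi_a(t)$ with these Taylor series, real-valued for the real formal roots.

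\begin{lemma}\label{clusters}
There is an integer $\mu\ge0$ with the following property. Let $N>2\mu$, and let $G$ be a smooth function of the form \eqref{weier} such that $G-F$ is divisible by $y^N$. Then for each sign $s$ and small $t$,
\[
G(x,st^e)=\prod_aG_a\bigl(x-\xi_a(t),t\bigr),\qquad G_a(w,t)=w^{k_a}+\sum_{j=1}^{k_a}g_{aj}(t)w^{k_a-j},
\]
where the functions $g_{aj}$ are smooth and divisible by $t^{N-\mu}$.
\end{lemma}
\begin{proof}
This is the usual argument of Hensel and Tougeron. Comparing coefficients, we have to solve
\[
B(t)g+Q(t,g)=t^NR(t)
\]
for $g=(g_{aj})\in\CC^m$. Here $B$ and $R$ are smooth, and $Q$ is a polynomial in $g$ with smooth coefficients and only terms of degree at least $2$. The determinant of the Sylvester matrix $B$ is $\pm\prod_{a<b}(\xi_a-\xi_b)^{k_ak_b}$. It vanishes to finite order, so there is $\mu$ such that $B'=t^\mu B^{-1}$ is smooth for both signs. The substitution $g=t^{N-\mu}v$ turns the equation into
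\[
v+t^{N-2\mu}B'(t)\tilde Q(t,v)=B'(t)R(t)
\]
with $\tilde Q$ smooth. The implicit function theorem applies at $t=0$.
\end{proof}

The roots of $G_a$ are $O(t^{(N-\mu)/m})$. From now on $N$ is so large that this quantity is negligible compared with all $|\xi_a-\xi_b|$ for $a\ne b$, and with $|\im\xi_a|$ for all non-real formal roots. Suppose that $G$ has no real roots for small $y\ne0$. For a real formal root $\hat\xi_a$, let $k_a^+(G)$ be the number of roots of $G_a$ in the upper half-plane for small $t>0$. In particular $k_a^+(F)$ is defined. It does not depend on $N$, since it only involves the $k_a$ roots of $F$ nearest to $\xi_a$.

\begin{lemma}\label{model}
For every large $N$ there is a polynomial $G\in\CC[x,y]$ of the form \eqref{weier} such that $G-F$ is divisible by $y^N$, $G$ has no real roots for small $y\ne0$, and $k_a^+(G)=k_a^+(F)$ for all real formal roots.
\end{lemma}
\begin{proof}
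Write $\hat F=\hat F_0H_1\cdots H_l$, where the $H_j\in\RR[[y]][x]$ are monic and irreducible, and $\hat F_0$ has no nonconstant monic real factor. The real and imaginary parts of $\hat F_0$ are coprime, so $\hat F_0$ has no real formal roots. Each real formal root $\hat\xi_a$ is thus a simple root of exactly $k_a$ of the factors $H_j$. We assign the sign $+$ to $k_a^+(F)$ of these factors and the sign $-$ to the others.

We claim that the field $K_j=\RR((y))[x]/(H_j)$ contains an element $U_j$ which has the assigned sign at every real formal root of $H_j$. Here the sign of a series in $t$ is that of its leading coefficient. The real formal roots of $H_j$ correspond to the embeddings $K_j\to\RR((t))$ extending $y\mapsto st^e$. If there is none, we take $U_j=0$. Otherwise $K_j$ has residue field $\RR$, so $K_j=\RR((\tau))$ with $y=\pm\tau^b$, where $b=\deg H_j$. The embeddings are then $\tau\mapsto t^{e/b}$ and $\tau\mapsto-t^{e/b}$, and one of $\pm1,\pm\tau$ has the required signs.

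Let $P_j\in\RR((y))[x]$ represent $U_j\,\partial_xH_j$, with $\deg P_j<\deg H_j$. For large $N'$ put
\[
\hat G=\hat F_0\prod_j\bigl(H_j-iy^{2N'}P_j\bigr).
\]
Then $\hat G\equiv\hat F$ modulo $y^N$. By Hensel's lemma, a root $\hat\xi$ of $H_j$ moves to
\[
\hat\xi+it^{2eN'}U_j(\hat\xi)\bigl(1+O(t)\bigr).
\]
So the non-real formal roots stay non-real, and each real one acquires an imaginary part of the assigned sign.

Finally, let $G$ be the truncation of $\hat G$ modulo $y^{N''}$. The roots of $G(x,st^e)$ differ by $O(t^{N''/m})$ from the formal roots of $\hat G$ truncated modulo $t^{N''}$. For large $N''$ and small $t>0$ they therefore lie in the same half-planes.
\end{proof}

\begin{proposition}\label{smooth}
An isolated zero of index $0$ of a smooth vector field on $\RR^2$ is $C^r$-removable for every $r$.
\end{proposition}
\begin{proof}
\textbf{Case 1. The Taylor series of $F$ is zero.} Let $\sigma\colon\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\sigma_\delta(u)=\sigma(|u|/\delta)$. As the index is $0$, we have $F=\exp\Lambda$ on a punctured disc, with $\Lambda$ smooth. For $0<\kappa<1$ the function
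\[
\bigl(\kappa+(1-\kappa)\sigma_\delta\bigr)\exp(\sigma_{\delta/2}\Lambda)
\]
is smooth on the disc and has no zeros. It tends to $\sigma_\delta F$ in $C^r$ as $\kappa\to0$. Since $F$ is flat, $\sigma_\delta F$ tends to $F$ in $C^r$ as $\delta\to0$.

\textbf{Case 2. The Taylor series of $F$ is not zero.} After a linear change of coordinates and Theorem~\ref{prep}, we may assume that $F$ has the form \eqref{weier}. Take a large $N>2\mu+r+er$ and a polynomial $G$ as in Lemma~\ref{model}. Let $F_a$ and $G_a$ be the factors given by Lemma~\ref{clusters}. For small $\delta>0$ we construct a smooth function $W_\delta$ which equals $G$ for $|y|\le\delta^e$ and $F$ for $|y|\ge(2\delta)^e$. For $y=st^e$ and $\delta\le t\le2\delta$ it will be a product $\prod_aW_a(x-\xi_a(t),t)$.

For a monic polynomial $P=w^k+\sum_jc_jw^{k-j}$ and $\kappa\ge0$, put $\kappa*P=w^k+\sum_j\kappa^jc_jw^{k-j}$. This operation multiplies the roots by $\kappa$. Fix a smooth function $\omega\colon[1,2]\to[0,1]$ which equals $1$ near the endpoints and $0$ near $[4/3,5/3]$. Put
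\[
W_a^0=\begin{cases}\omega(t/\delta)*G_a&\text{for }t\le3\delta/2,\\ \omega(t/\delta)*F_a&\text{for }t\ge3\delta/2.\end{cases}
\]
The non-leading coefficients of $W_a^0$ are $O(\delta^{N-\mu})$, and their derivatives of order at most $r$ are $O(\delta^{N-\mu-r})$.

If $\hat\xi_a$ is not real, we take $W_a=W_a^0$. Its roots are negligible compared with $\im\xi_a$, so $W_a(x-\xi_a,t)\ne0$ for real $x$.

If $\hat\xi_a$ is real, let $\Omega$ be the set of monic polynomials of degree $k_a$ with $k_a^+(F)$ roots in the open upper half-plane and the others in the open lower half-plane. This set is open and connected, and it contains both $F_a$ and $G_a$. Choose a smooth path $P(t)$ in $\Omega$ which equals $G_a$ for $t\le4\delta/3$ and $F_a$ for $t\ge5\delta/3$. For $0<\kappa<1$ the polynomial
\[
W_a=\bigl(\kappa+(1-\kappa)\omega(t/\delta)\bigr)*P(t)
\]
lies in $\Omega$, so again $W_a(x-\xi_a,t)\ne0$ for real $x$. For fixed $\delta$ it tends to $W_a^0$ in $C^r$ as $\kappa\to0$. We choose $\kappa$, depending on $\delta$, so small that $W_a$ satisfies the same estimates as $W_a^0$.

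This defines $W_\delta$ on a fixed small rectangle, where its only zero is the origin. For $\delta\le t\le2\delta$, the derivatives of $W_\delta-F$ of order at most $r$ with respect to $(x,y)$ are $O(\delta^{N-\mu-r-er})$. For $|y|\le\delta^e$ they are $O(\delta^{e(N-r)})$. Hence $W_\delta\to F$ in $C^r$, and in particular $\ind W_\delta=0$ for small $\delta$. Near the origin $W_\delta$ is a polynomial. By Proposition~\ref{analytic} and Remark~\ref{local}, its zero is removed by a further arbitrarily small perturbation.
\end{proof}

\section{Non-removable zeros}\label{Space}
\subsection{Vector fields on $\RR^3$}
Let $\chi$ be as in Proposition~\ref{quintic}, and put
\begin{equation}\label{field}
V=(\varphi,\chi,\Delta),\qquad\Delta=\varphi_x\chi_y-\varphi_y\chi_x .
\end{equation}
The components are forms of degrees $3$, $5$ and $6$. The curves $\varphi=0$ and $\chi=0$ meet transversally and only in the chart $z=1$, so $\Delta$ does not vanish at their common points. Hence the origin is the only complex zero of $V$. We have $V(-u)=\operatorname{diag}(-1,-1,1)V(u)$, and the antipodal map of $S^2$ has degree $-1$. Therefore $\ind V=-\ind V$, that is, $\ind V=0$.

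\begin{theorem}\label{persist}
For every closed ball $B$ centred at the origin there is $\eta>0$ such that every $C^5$ vector field $W$ with $\|W-V\|_{C^5(B)}<\eta$ has a zero in $B$.
\end{theorem}
\begin{proof}
Let $D$ be the closed unit disc and $K=D\times[-1,1]$. The components of $V$ are homogeneous, so we may assume that $K$ lies in the interior of $B$. Suppose that fields $W_j=(W_{j1},W_{j2},W_{j3})$ without zeros converge to $V$ in $C^5(B)$. We will construct a hyperbolic lift contradicting Proposition~\ref{quintic}.

\textbf{Step 1. Normalization.} Let $\lambda_{(j)}\in\cP$ consist of the Taylor polynomials at the origin of $W_{j1}$ up to degree $2$ and of $W_{j2}$ up to degree $4$. We first arrange that $\lambda_{(j)}\in\cP_0\setminus\{0\}$.

For $a$ near the origin, project the quadratic part of the Taylor expansion of $W_{j1}$ at $a$ orthogonally onto $\langle\varphi_x,\varphi_y,\varphi_z\rangle$. The resulting maps of $a$ converge in $C^1$ to the linear isomorphism $a\mapsto a_1\varphi_x+a_2\varphi_y+a_3\varphi_z$. For large $j$ they therefore have zeros $a_{(j)}$ tending to the origin. Replacing $W_j(u)$ by $W_j(u+a_{(j)})$, we obtain condition (a).

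Next we replace $W_{j2}$ by $W_{j2}-h_jW_{j1}$ with $\deg h_j\le1$. Condition (b) is a system of four linear equations for $h_j$. Its matrix converges to an invertible one, since $W_{j1}\to\varphi$, and its right-hand side tends to zero. So it has a solution with $h_j\to0$. Finally we add a very small constant to $W_{j1}$, so that $W_{j1}(0)\ne0$. After these changes the fields $W_j$ still have no zeros on $K$ and converge to $V$ in $C^5(K)$.

\textbf{Step 2. Degrees of the slices.} The real zeros of $(\varphi,\chi)$ are the points $z\cdot(x_k,y_k,1)$. They avoid $\partial D\times[-1,1]$. So for large $j$ all the maps $W_j(\cdot,\cdot,z)$ with $|z|\le1$ are admissible. Moreover, the segment from $W_j(\cdot,\cdot,1)$ to $V(\cdot,\cdot,1)$ consists of admissible maps. At each of the $15$ zeros of $(\varphi,\chi)$ in the plane $z=1$, the local degree is the sign of the third component $\Delta$. Hence
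\begin{equation}\label{fifteen}
d_+\bigl(W_j(\cdot,\cdot,z)\bigr)-d_-\bigl(W_j(\cdot,\cdot,z)\bigr)=15\qquad\text{for all }|z|\le1 .
\end{equation}

\textbf{Step 3. Rescaling.} Put $\rho_j=\|\lambda_{(j)}\|$. Then $\rho_j>0$ and $\rho_j\to0$. After passing to a subsequence, $\lambda_{(j)}^{\rho_j}$ converges to some $\lambda\in\cP_0$ with $\|\lambda\|=1$. On $\rho_j^{-1}K$ consider
\[
\Phi_j(u)=\bigl(\rho_j^{-3}W_{j1}(\rho_ju),\ \rho_j^{-5}W_{j2}(\rho_ju)\bigr).
\]
By Taylor's formula, $\Phi_j=(\varphi,\chi)+\lambda_{(j)}^{\rho_j}+(R_{j1},R_{j2})$, where
\begin{equation}\label{taylor}
|R_{j1}|\le\eta_j|u|^3,\quad|dR_{j1}|\le\eta_j|u|^2,\quad|R_{j2}|\le\eta_j|u|^5,\quad|dR_{j2}|\le\eta_j|u|^4
\end{equation}
and $\eta_j\to0$. In particular $\Phi_j\to(\varphi,\chi)+\lambda$ in $C^1$ on compact sets.

\textbf{Step 4. The limit is hyperbolic.} Let $\zeta\in\RR$ be such that the slice $z=\zeta$ of $C_{\chi,\lambda}$ consists of $15$ simple points, and let $\nu$ of them be real. The zeros of $\Phi_j$ in $\rho_j^{-1}D\times\{\zeta\}$ are bounded uniformly for large $j$. Indeed, suppose that a sequence of such zeros $u_j$ tends to infinity. Divide the two equations by $|u_j|^3$ and $|u_j|^5$, and use \eqref{taylor}. An accumulation point of $u_j/|u_j|$ is then a common zero of $\varphi$ and $\chi$ with $z=0$, and there is no such point.

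So these zeros accumulate only at the $\nu$ real points of the slice. These points are nondegenerate and the convergence is $C^1$. For large $j$ the map $\Phi_j(\cdot,\cdot,\zeta)$ therefore has at most $\nu$ zeros, all nondegenerate. Now \eqref{count} and \eqref{fifteen}, applied with $z=\rho_j\zeta$, give $\nu=15$.

By Remark~\ref{simple} this holds for all but finitely many $\zeta$, and by Remark~\ref{closed} the lift $C_{\chi,\lambda}$ is hyperbolic. This contradicts Proposition~\ref{quintic}(ii).
\end{proof}

\subsection{Vector fields on $\RR^n$}\label{sub:main}
\begin{proof}[Proof of Theorem~\ref{intro}]
For $n=1$, index $0$ means that $V$ has the same sign on both sides of the origin, and one of the families $V\pm t^2$ removes the zero. For $n=2$, part (i) follows from Propositions~\ref{analytic} and~\ref{smooth} and Remark~\ref{local}.

For $n\ge3$, write the points of $\RR^n$ as $(u,v)\in\RR^3\times\RR^{n-3}$, and take the field $(V(u),v)$ with $V$ as in \eqref{field}. Its only complex zero is the origin, and its index is $0$. Let $(W',W'')$ be $C^5$-close to it on a fixed neighbourhood of the origin. By the implicit function theorem, the equation $W''=0$ has a $C^5$-small solution $v=v(u)$ on a fixed ball. The field $W'(u,v(u))$ is $C^5$-close to $V$, so it has a zero by Theorem~\ref{persist}.
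\end{proof}

\begin{remark}
If $V_t$ is a $C^5$ family with $V_0=V$, then $V_t\to V$ in $C^5$ on a ball, so $V_t$ has a zero for every small $t$. Thus the smooth homotopy asked for in \cite{CL} does not exist for the field \eqref{field}.
\end{remark}

\section{Fixed points and real algebras}\label{Applications}
We finish with two consequences of Theorem~\ref{intro}. The first one concerns diffeomorphisms.

\begin{corollary}
An isolated fixed point of index $0$ of a smooth diffeomorphism of a surface can be removed by a $C^\infty$-small perturbation supported near the point. In every dimension $n\ge3$ there is an analytic local diffeomorphism with an isolated fixed point of index $0$, such that every sufficiently $C^5$-close map has a fixed point nearby.
\end{corollary}
\begin{proof}
For a diffeomorphism $f$ of a surface, apply Theorem~\ref{intro}(i) and Remark~\ref{local} to $f-\mathrm{id}$ in a chart. A $C^1$-small perturbation with compact support is again a diffeomorphism. For $n\ge3$, take $(u,v)\mapsto(u+V(u),2v)$.
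\end{proof}

The second one concerns the Hilbert scheme of points. We give its set of real points the Euclidean topology. By Theorem~\ref{EL}, a real local complete intersection can be a limit of schemes without real points only if it has an ideal equal to its own annihilator. This condition is sufficient in two variables, but not in three.

\begin{corollary}
\begin{enumerate}[label=(\roman*)]
\item Let $\cA=\RR\{x,y\}/(V_1,V_2)$ have finite degree $d$ and contain an ideal $I=\Ann I$. Then $\Spec\cA$ is a limit in $\Hilb_d(\mathbb A^2)(\RR)$ of schemes without real points.
\item The algebra $\cA=\RR[x,y,z]/(\varphi,\chi,\Delta)$ has degree $90$ and contains an ideal $I=\Ann I$. Every scheme sufficiently close to $\Spec\cA$ in $\Hilb_{90}(\mathbb A^3)(\RR)$ has a real point.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i) the index is $0$ by Theorem~\ref{EL}. Take the family $V_t$ of Proposition~\ref{analytic}. Its complex zero schemes near the origin form a flat family of degree $d$, and they have no real points for $t\ne0$.

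In (ii) the degree is $3\cdot5\cdot6$, and the ideal exists by Theorem~\ref{EL}. A monomial basis of $\cA$ is also a basis of the coordinate ring of every nearby scheme $Z$. Subtracting from $\varphi,\chi,\Delta$ their expansions in this basis, we get a real polynomial field $W$ which is close to $V$ and vanishes on $Z$. The zero scheme of $W$ in the complex unit ball has degree $90$ and contains $Z$, so it equals $Z$. It has a real point by Theorem~\ref{persist}.
\end{proof}

\end{document}
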